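\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{ques}{Question}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\setlength{\baselineskip}{16pt}
\title[A Fr\'echet-Urysohn group with non-Fr\'echet-Urysohn square]
{A Fr\'echet-Urysohn group whose square is not Fr\'echet-Urysohn, in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fr\'echet-Urysohn topological groups whose squares are not Fr\'echet-Urysohn
have been constructed under additional axioms, and it has been asked whether
such a group exists in ZFC. We show that it does. In fact, for each natural
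number $n$ there is a topological group $G$ such that $G^n$ is
Fr\'echet-Urysohn and $G^{n+1}$ is not even countably tight. The group can be
chosen to be Boolean, or to be a locally convex space. Such groups also arise
by weakening the topology of the free topological group $F(X)$ on any
non-separable metrizable space $X$, without changing the topology of $X$.
\end{abstract}
\maketitle

\section{Introduction}
For a Tychonoff space $X$, we write $F(X)$ and $A(X)$ for Markov's
\textit{free topological group} and \textit{free abelian topological group}
on $X$, and $F_n(X)$ for the subspace of $F(X)$ whose elements have reduced
length at most $n$. A space is \textit{Fr\'echet-Urysohn} if each point in the
closure of a set is the limit of a sequence from that set. It is
\textit{countably tight} if each such point is in the closure of a countable
subset. Fr\'echet-Urysohn spaces are sequential, and sequential spaces are
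countably tight.

Yamada located the length at which the Fr\'echet-Urysohn property disappears
from the free topological group on a metrizable space. For part (1), see also
Liu and Lin \cite{LL}.

\begin{thm}[\cite{Y1,Y2}]
For a metrizable space $X$ the following hold.
\begin{enumerate}[leftmargin=*,label={\em (\arabic*)},parsep=0pt,topsep=5pt]
\item $F_4(X)$ is Fr\'echet-Urysohn exactly when the non-isolated points of
$X$ form a compact set.
\item $F_5(X)$ is Fr\'echet-Urysohn exactly when $X$ is compact or discrete.
\end{enumerate}
\end{thm}

What goes wrong at length $5$ is a product. Let $X$ be the sum of a convergent
sequence $x_m\to x$ and a countably infinite discrete space $D$. The words
$dx_mx^{-1}d^{-1}$ with $d\in D$ form, together with the unit, a sequential fan
in $F_4(X)$. One more letter yields the product of this fan with a convergent
sequence, and that product is not Fr\'echet-Urysohn.

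This obstruction cannot occur when a whole group is Fr\'echet-Urysohn. By a
theorem of Nyikos \cite{N}, such a group is strongly Fr\'echet-Urysohn, so its
product with any first countable space is Fr\'echet-Urysohn. The basic problem
is then how far the group structure makes the property productive. The
following results are known.

\begin{thm}[\cite{MS,Sb}]
\begin{enumerate}[leftmargin=*,label={\em (\arabic*)},parsep=0pt,topsep=5pt]
\item After one Cohen real is added to a model of
$\mathrm{MA}+\neg\mathrm{CH}$, there is a Fr\'echet-Urysohn group whose square
is not countably tight.
\item Under $\mathrm{CH}$, there is a countable Fr\'echet-Urysohn group whose
square is not Fr\'echet-Urysohn.
\end{enumerate}
\end{thm}

\begin{thm}[\cite{T2}]\label{two}
There are, in ZFC, two Fr\'echet-Urysohn groups whose product is not countably
tight.
\end{thm}

\begin{thm}[\cite{HR}]\label{HR}
It is consistent with ZFC that every separable Fr\'echet-Urysohn group is
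metrizable.
\end{thm}

For spaces, two examples can be merged into one by taking their topological
sum. Groups have no such operation, and the product of the two groups in
Theorem \ref{two} is of no use, since it is not Fr\'echet-Urysohn. Theorem
\ref{HR} shows moreover that ZFC cannot provide a separable example. This
leaves the following question; see the surveys \cite{Sh,HS}.

\begin{ques}\label{Q}
Is there, in ZFC, a Fr\'echet-Urysohn group $G$ such that $G\times G$ is not
Fr\'echet-Urysohn? Can $G\times G$ fail to be countably tight?
\end{ques}

As far as we know the question has remained open, even when $G$ is only
required to be countably tight. We answer both parts affirmatively, and show
that the property can first fail at any prescribed power (Theorem \ref{main}).
More generally, the finite products of a finite list of groups can be made
Fr\'echet-Urysohn in any pattern that is closed under dropping factors (Theorem
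\ref{patterns}). Finally, we return to free groups and obtain examples on
$F(X)$ and $A(X)$ for every non-separable metrizable $X$ (Theorem \ref{free}).

The algebraic reason for the examples is that any $n$ vectors in an
$(n+1)$-dimensional space are annihilated by a nonzero linear functional,
whereas a basis is not. We distribute functionals over $\omega_1$ coordinates
by means of Moore's oscillation function \cite{M}. Peng and Wu \cite{PW}
earlier used that function to solve the corresponding problem for Lindel\"of
groups. Moore's theorem lets us control one functional at each coordinate,
while a neighborhood of the unit may involve several. We overcome this with
Todor\v{c}evi\'c's function $\rho$, which makes all these functionals agree
except on coordinates already controlled by a metrizable topology.

All results below are theorems of ZFC, and all topological groups are
Hausdorff. We put $\omega=\{0,1,2,\ldots\}$ and
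$\mathbb N=\omega\setminus\{0\}$, and identify an ordinal with the set of its
predecessors. General references are \cite{E} for topology and \cite{AT} for
topological groups.

\section{Colorings of countable ordinals}
For finite sets $a,b\subseteq\omega_1$, we write $a<b$ if every element of $a$
is smaller than every element of $b$. The increasing enumeration of $a$ is
$a(0),a(1),\ldots$. For a function $c$ on the set $[\omega_1]^2$ of pairs, we
write $c(\alpha,\beta)$ for $c(\{\alpha,\beta\})$. We use two known theorems.

\begin{thm}[\cite{T1}; see {\cite[Chapter 3]{T3}}]\label{rho}
There is $\rho:[\omega_1]^2\to\omega$ such that
$\{\alpha<\beta:\rho(\alpha,\beta)\leq m\}$ is finite for all $\beta<\omega_1$
and $m\in\omega$, and for all $\alpha<\gamma<\beta$,
\[
\rho(\alpha,\beta)\leq\max\{\rho(\alpha,\gamma),\rho(\gamma,\beta)\}
\quad\text{and}\quad
\rho(\alpha,\gamma)\leq\max\{\rho(\alpha,\beta),\rho(\gamma,\beta)\}.
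\]
\end{thm}

\begin{thm}[{\cite[Theorem 4.3]{M}}]\label{osc}
There is $\osc:[\omega_1]^2\to\omega$ with the following property. Let
$\mathcal A\subseteq[\omega_1]^k$ and $\mathcal B\subseteq[\omega_1]^l$ be
uncountable families of pairwise disjoint sets, and let $N\in\mathbb N$. Then
there are $a\in\mathcal A$ and $b_0,\ldots,b_{N-1}\in\mathcal B$ such that, for
all $i<k$, $j<l$ and $m<N$,
\[
a<b_m\quad\text{and}\quad
\osc\bigl(a(i),b_m(j)\bigr)=\osc\bigl(a(i),b_0(j)\bigr)+m.
\]
\end{thm}

The next lemma, and its derivation from Kronecker's theorem, are essentially
due to Moore \cite[\S5]{M}. We prove the form that we need.

\begin{lem}\label{c}
There is $c:[\omega_1]^2\to\omega$ with the following property. Let
$\mathcal A$ and $\mathcal B$ be as in Theorem \ref{osc}, let
$\varphi:k\to l$, and let $j_0,\ldots,j_{k-1}\in\omega$. Then there are
$a\in\mathcal A$ and $b\in\mathcal B$ such that $a<b$ and
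$c\bigl(a(i),b(\varphi(i))\bigr)=j_i$ for each $i<k$.
\end{lem}

\begin{proof}
Choose reals $\theta_\alpha$ $(\alpha<\omega_1)$ which, together with $1$, are
linearly independent over $\mathbb Q$. Choose also pairwise disjoint nonempty
open arcs $I_j$ $(j\in\omega)$ in $\mathbb T=\mathbb R/\mathbb Z$. For
$\alpha<\beta$, put $c(\alpha,\beta)=j$ if $\osc(\alpha,\beta)\theta_\alpha$
belongs to $I_j$ modulo $1$, and $c(\alpha,\beta)=0$ if there is no such $j$.

Let $O=\prod_{i<k}I_{j_i}$, and for $a\in\mathcal A$ let
$\theta_a=(\theta_{a(i)})_{i<k}\in\mathbb T^k$. By Kronecker's theorem,
$\{m\theta_a:m\in\omega\}$ is dense in $\mathbb T^k$, so the open sets
$O-m\theta_a$ cover $\mathbb T^k$. By compactness, those with $m<N_a$ suffice
for some $N_a\in\mathbb N$. Passing to an uncountable subfamily, we may assume
that $N_a=N$ for all $a\in\mathcal A$. Take $a,b_0,\ldots,b_{N-1}$ from Theorem
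\ref{osc}, and put
\[
u=\Bigl(\osc\bigl(a(i),b_0(\varphi(i))\bigr)\,\theta_{a(i)}\Bigr)_{i<k}
\in\mathbb T^k.
\]
There is $m<N$ with $u+m\theta_a\in O$. Then $a$ and $b=b_m$ are as required.
\end{proof}

We now make this coloring coherent. Fix a function $\nu:\omega_1\to\omega$ that
takes each value uncountably many times. For $\beta<\omega_1$ and $m\in\omega$,
consider the finite set
\[
P_m(\beta)=\{\beta\}\cup\{\gamma<\beta:\rho(\gamma,\beta)\leq m\}.
\]
The two inequalities in Theorem \ref{rho} give the following.

\begin{fact}\label{P}
If $\gamma<\beta$ and $\rho(\gamma,\beta)\leq m$, then
$P_m(\gamma)=P_m(\beta)\cap(\gamma+1)$.
\end{fact}

For each $\beta<\omega_1$, define $d_\beta:\beta\to\omega$ by
\[
d_\beta(\alpha)=c\Bigl(\alpha,\
\min\{\gamma\in P_{\nu(\alpha)}(\beta):\gamma>\alpha\}\Bigr).
\]
By a \textit{condition} we mean a function from a finite subset of $\omega_1$
to $\omega$. Note that $\chi\subseteq d_\beta$ implies
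$\dom\chi\subseteq\beta$. The following proposition contains all the
combinatorics used in \S3.

\begin{prop}\label{d}
\begin{enumerate}[leftmargin=*,label={\em (\arabic*)},parsep=0pt,topsep=5pt]
\item If $\alpha<\gamma<\beta$ and $\nu(\alpha)\geq\rho(\gamma,\beta)$, then
$d_\gamma(\alpha)=d_\beta(\alpha)$.
\item For every uncountable $B\subseteq\omega_1$ there is $\delta<\omega_1$
such that each condition $\chi$ which agrees with $d_\delta$ on
$\delta\cap\dom\chi$ is contained in $d_\beta$ for uncountably many
$\beta\in B$.
\end{enumerate}
\end{prop}

\begin{proof}
In the situation of (1), Fact \ref{P} shows that $P_{\nu(\alpha)}(\gamma)$ and
$P_{\nu(\alpha)}(\beta)$ have the same least element above $\alpha$. This
proves (1).

For (2), put $B_\chi=\{\beta\in B:\chi\subseteq d_\beta\}$, and call $\chi$
\textit{$B$-large} if $B_\chi$ is uncountable. We proceed in three steps.

\vspace{5pt}\noindent
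\textit{Step} 1. \textit{Let $B\subseteq\omega_1$ be uncountable, and let
$\mathcal C$ be an uncountable family of nonempty conditions with pairwise
disjoint domains. Then $\chi\subseteq d_\beta$ for some $\chi\in\mathcal C$ and
$\beta\in B$.}

Shrinking $\mathcal C$, we may assume that there are $k\in\mathbb N$ and
$m_i,j_i\in\omega$ $(i<k)$ such that each $\chi\in\mathcal C$, with
$a=\dom\chi$, satisfies
\[
|a|=k,\qquad \nu(a(i))=m_i,\qquad \chi(a(i))=j_i\quad(i<k).
\]
Let $m=\max_{i<k}m_i$. Shrinking $B$, we may assume that the sets $P_m(\beta)$,
$\beta\in B$, form a $\Delta$-system with a root $R$. The sets
$b_\beta=P_m(\beta)\setminus R$ are pairwise disjoint. After discarding
countably many $\beta$, we therefore have $R<b_\beta$ and $\beta\in b_\beta$
for all $\beta\in B$. In particular, $P_{m_i}(\beta)\setminus R$ is a nonempty
subset of $b_\beta$. Shrinking $B$ once more, we obtain $l\in\mathbb N$ and
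$\varphi:k\to l$ such that, for all $\beta\in B$,
\[
|b_\beta|=l\quad\text{and}\quad
\min\bigl(P_{m_i}(\beta)\setminus R\bigr)=b_\beta(\varphi(i))\quad(i<k).
\]
Discarding countably many conditions, we may also assume that $R<\dom\chi$ for
all $\chi\in\mathcal C$.

Lemma \ref{c} gives $\chi\in\mathcal C$ and $\beta\in B$ such that
$a=\dom\chi$ satisfies $a<b_\beta$ and
$c\bigl(a(i),b_\beta(\varphi(i))\bigr)=j_i$ for $i<k$. Since $R<a<b_\beta$, the
least element of $P_{m_i}(\beta)$ above $a(i)$ is $b_\beta(\varphi(i))$. Hence
$d_\beta(a(i))=j_i$ for all $i<k$; that is, $\chi\subseteq d_\beta$.

\vspace{5pt}\noindent
\textit{Step} 2. \textit{For each uncountable $B\subseteq\omega_1$ there is
$\gamma(B)<\omega_1$ such that every condition whose domain is disjoint from
$\gamma(B)$ is $B$-large.}

Suppose not. By recursion on $\xi<\omega_1$, choose a condition $\chi_\xi$ that
is not $B$-large and whose domain lies above all $\beta_\eta$ with $\eta<\xi$.
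Then choose $\beta_\xi\in B$ above $\dom\chi_\xi$ and outside the countable set
$\bigcup_{\eta\leq\xi}B_{\chi_\eta}$. The empty condition is $B$-large, so the
domains of the $\chi_\xi$ are nonempty. They are pairwise disjoint, and the
$\beta_\xi$ are strictly increasing. If $\eta\geq\xi$, then
$\chi_\xi\not\subseteq d_{\beta_\eta}$ by the choice of $\beta_\eta$. If
$\eta<\xi$, the same holds because $\dom\chi_\xi\not\subseteq\beta_\eta$. This
contradicts Step 1 applied to $\{\beta_\xi:\xi<\omega_1\}$ and
$\{\chi_\xi:\xi<\omega_1\}$.

\vspace{5pt}\noindent
\textit{Step} 3. \textit{Choice of $\delta$.}

Only countably many conditions have their domain in a given countable ordinal.
Closing off in $\omega$ steps, we thus find $\delta_0<\omega_1$ such that for
each condition $\chi$ with $\dom\chi\subseteq\delta_0$,
\[
\gamma(B_\chi)\leq\delta_0\ \text{ if $\chi$ is $B$-large},\qquad
B_\chi\subseteq\delta_0\ \text{ otherwise}.
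\]
Pick $\delta\in B$ with $\delta\geq\delta_0$. Let $\chi$ agree with $d_\delta$
on $\delta\cap\dom\chi$. Write $\chi_0$ for its restriction to $\delta_0$, and
put $\chi_1=\chi\setminus\chi_0$. As $\delta\in B_{\chi_0}\setminus\delta_0$,
the condition $\chi_0$ is $B$-large. Hence $\gamma(B_{\chi_0})\leq\delta_0$,
and $\chi_1$ is $B_{\chi_0}$-large by Step 2. This says that $\chi$ is
$B$-large.
\end{proof}

\section{Results}
A \textit{prenorm} on an abelian group is a nonnegative, symmetric, subadditive
real function that vanishes at $0$. By a \textit{marked group} we mean an
abelian group $V$ together with a prenorm $\|\cdot\|$ vanishing only at $0$ and
a sequence $(s_j)_{j\in\omega}$ of prenorms such that $s_j(v)\leq\|v\|$ for all
$j$ and $v$.

Given a marked group $V$, let $E(V)$ be the group of all functions
$g:\omega_1\to V$ whose support $\supp g=\{\alpha:g(\alpha)\neq0\}$ is finite.
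For $m\in\mathbb N$ and $\beta<\omega_1$, put
\begin{align*}
q_m(g)&=\max\bigl\{\|g(\alpha)\|:\nu(\alpha)<m\bigr\},\\
p_\beta(g)&=\max\bigl\{s_{d_\beta(\alpha)}\bigl(g(\alpha)\bigr):
\alpha<\beta\bigr\},
\end{align*}
where $\max\emptyset=0$. We give $E(V)$ the group topology generated by these
prenorms. The increasing sequence $(q_m)$ alone generates a coarser metrizable
group topology, so $E(V)$ is Hausdorff.

The product of marked groups $V$ and $W$ is marked by
\[
\|(v,w)\|=\max\{\|v\|,\|w\|\},\qquad s_j(v,w)=\max\{s_j(v),s_j(w)\}.
\]
Each of the prenorms $q_m$ and $p_\beta$ on $E(V\times W)$ is then the maximum
of the corresponding prenorms on the two factors. This gives the following.

\begin{fact}\label{prod}
The topological groups $E(V\times W)$ and $E(V)\times E(W)$ are naturally
isomorphic.
\end{fact}

For $\delta<\omega_1$ and $m\in\mathbb N$, let
\begin{align*}
E_\delta&=\{g\in E(V):\supp g\subseteq\delta\},\\
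U(\delta,m)&=\{g\in E_\delta:q_m(g)<1/m\text{ and }p_\delta(g)<1/m\}.
\end{align*}

\begin{lem}\label{base}
The sets $U(\delta,m)$, $m\in\mathbb N$, form a decreasing neighborhood base of
$0$ in the subgroup $E_\delta$. In particular, every countable subset of $E(V)$
is metrizable.
\end{lem}

\begin{proof}
Let $\beta\neq\delta$, $m\geq\rho(\beta,\delta)$ and $g\in E_\delta$. If
$\alpha\in\supp g$ and $\alpha<\beta$, then $\alpha<\min\{\beta,\delta\}$. By
Proposition \ref{d} (1), either $d_\beta(\alpha)=d_\delta(\alpha)$ or
$\nu(\alpha)<m$. Therefore
\[
p_\beta(g)\leq\max\{p_\delta(g),q_m(g)\}.
\]
So $p_\delta$ and the $q_m$ generate the topology of $E_\delta$, which is thus
metrizable. Every countable subset of $E(V)$ lies in some $E_\delta$.
\end{proof}

The convergence properties of $E(V)$ obey the following dichotomy.

\begin{thm}\label{dich}
Let $V$ be a marked group.
\begin{enumerate}[leftmargin=*,label={\em (\arabic*)},parsep=0pt,topsep=5pt]
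\item If $\inf_j s_j(v)=0$ for every $v\in V$, then $Z\times E(V)$ is
Fr\'echet-Urysohn for every first countable space $Z$.
\item If $\inf_j s_j(v)>0$ for some $v\in V$, then $E(V)$ is not countably
tight.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By translation, it is enough to consider a point $(z,0)$ in the closure of
a set $A\subseteq Z\times E(V)$. Let $\{Z_m:m\in\mathbb N\}$ be a decreasing
neighborhood base of $z$. There are two cases.

\vspace{5pt}\noindent
\textit{Case} 1. \textit{$(z,0)$ is in the closure of $A\cap(Z\times E_\delta)$
for some $\delta<\omega_1$.}

By Lemma \ref{base}, $Z\times E_\delta$ is first countable. Hence a sequence in
$A$ converges to $(z,0)$.

\vspace{5pt}\noindent
\textit{Case} 2. \textit{There is no such $\delta$.}

We show that this is impossible. By Lemma \ref{base}, for each $\beta<\omega_1$
there is $m\in\mathbb N$ such that
\[
A\cap\bigl(Z_m\times U(\beta,m)\bigr)=\emptyset.\tag{$*$}
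\]
Fix $m$ and an uncountable set $B\subseteq\omega_1$ such that $(*)$ holds for
all $\beta\in B$. Let $\delta$ be the ordinal that Proposition \ref{d} (2)
provides for $B$. Since $(z,0)\in\overline A$, there is $(z',g)\in A$ with
\[
z'\in Z_m,\qquad q_m(g)<1/m,\qquad p_\delta(g)<1/m.
\]
Define a condition $\chi$ with domain $\supp g$ as follows. For
$\alpha<\delta$, put $\chi(\alpha)=d_\delta(\alpha)$. For $\alpha\geq\delta$,
use the hypothesis of (1) to choose $\chi(\alpha)$ with
$s_{\chi(\alpha)}(g(\alpha))<1/m$. As $p_\delta(g)<1/m$, we have
\[
s_{\chi(\alpha)}\bigl(g(\alpha)\bigr)<1/m
\quad\text{for all }\alpha\in\supp g.
\]
By the choice of $\delta$, there is $\beta\in B$ with $\chi\subseteq d_\beta$.
Then $\supp g\subseteq\beta$ and $p_\beta(g)<1/m$. Hence
$(z',g)\in Z_m\times U(\beta,m)$, contrary to $(*)$.

\vspace{5pt}
(2) Let $\varepsilon=\inf_j s_j(v)>0$, and let $g_\alpha\in E(V)$ take the
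value $v$ at $\alpha$ and $0$ elsewhere. Given $m\in\mathbb N$ and a finite set
$b\subseteq\omega_1$, choose $\alpha$ above $b$ with $\nu(\alpha)\geq m$. Then
$q_m(g_\alpha)=0$, and $p_\beta(g_\alpha)=0$ for all $\beta\in b$. So $0$ is in
the closure of $\{g_\alpha:\alpha<\omega_1\}$. On the other hand,
$p_\beta(g_\alpha)\geq\varepsilon$ whenever $\alpha<\beta$. Thus $0$ is not in
the closure of any countable subset of this set.
\end{proof}

We are ready to answer Question \ref{Q}. Let $K$ be either $\mathbb R$ with its
usual absolute value or the two-element field with $|1|=1$. For
$r\in\mathbb N$, we give $K^r$ the norm $\|v\|=\sum_{i<r}|v_i|$. Fix a
countable dense subset $\Lambda_r$ of
\[
S_r=\Bigl\{\lambda\in K^r:\max_{i<r}|\lambda_i|=1\Bigr\};
\]
for the two-element field, $\Lambda_r=S_r$. Writing
$\lambda\cdot v=\sum_{i<r}\lambda_iv_i$, we have $|\lambda\cdot v|\leq\|v\|$
for $\lambda\in S_r$.

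\begin{thm}\label{main}
For each $n\in\mathbb N$ there is a topological vector space $G$ over $K$,
locally convex if $K=\mathbb R$, with the following properties.
\begin{enumerate}[leftmargin=*,label={\em (\arabic*)},parsep=0pt,topsep=5pt]
\item $G$ has a coarser metrizable group topology, and all its countable
subsets are metrizable.
\item $G^n$ is Fr\'echet-Urysohn, and so is $Z\times G^n$ for every first
countable space $Z$.
\item $G^{n+1}$ is not countably tight.
\end{enumerate}
\end{thm}

\begin{proof}
Enumerate $\Lambda_{n+1}$ as $\{\lambda^j:j\in\omega\}$, allowing repetitions.
Mark $V=K^{n+1}$ by $s_j(v)=|\lambda^j\cdot v|$, and put $G=E(V)$. When
$K=\mathbb R$, the $q_m$ and $p_\beta$ are seminorms, so $G$ is locally convex.
Property (1) holds for every $E(V)$, as we have seen. By Fact \ref{prod},
$G^n=E(V^n)$ and $G^{n+1}=E(V^{n+1})$.

Let $v_1,\ldots,v_n\in V$. A homogeneous system of $n$ linear equations in
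$n+1$ unknowns has a nonzero solution, so there is $\lambda\in S_{n+1}$ with
$\lambda\cdot v_i=0$ for all $i$. Since $\Lambda_{n+1}$ is dense in $S_{n+1}$,
we get $\inf_j s_j(v_1,\ldots,v_n)=0$. Theorem \ref{dich} (1) gives (2).

Let $e_0,\ldots,e_n$ be the standard basis of $V$. For every $j$,
\[
s_j(e_0,\ldots,e_n)=\max_{i\leq n}|\lambda^j_i|=1.
\]
Theorem \ref{dich} (2) gives (3).
\end{proof}

\begin{cor}
There are a Boolean topological group of cardinality $\omega_1$ and a real
locally convex space, each of which is Fr\'echet-Urysohn, whose squares are not
countably tight, not sequential, and not $k$-spaces.
\end{cor}

\begin{proof}
Take $n=1$ in Theorem \ref{main}. The square of $G$ has a coarser metrizable
topology, so its compact subsets are metrizable. If it were a $k$-space, it
would therefore be sequential, and hence countably tight.
\end{proof}

The same dichotomy realizes every conceivable pattern for finitely many groups.
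We order $\omega^k$ coordinatewise.

\begin{thm}\label{patterns}
Let $k\in\mathbb N$, and let $\mathcal D\subseteq\omega^k$ be nonempty and
downward closed. Then there are topological vector spaces
$G_0,\ldots,G_{k-1}$ over $K$, locally convex if $K=\mathbb R$, such that
$\prod_{i<k}G_i^{n_i}$ is Fr\'echet-Urysohn when $(n_i)_{i<k}\in\mathcal D$ and
is not countably tight otherwise.
\end{thm}

\begin{proof}
If $\mathcal D=\omega^k$, take $G_i=K$. Otherwise, let $M$ be the set of
minimal elements of $\omega^k\setminus\mathcal D$. It is finite by Dickson's
lemma, and it does not contain $0$. Put $V_i=\prod_{\mu\in M}K^{\mu_i}$, with
the sum norm, and write $v^\mu$ for the $\mu$-th component of $v\in V_i$.

Call a \textit{choice} any function that assigns to each $\mu\in M$ an index
$i(\mu)<k$ with $\mu_{i(\mu)}>0$ and an element
$\lambda^\mu\in\Lambda_{\mu_{i(\mu)}}$. There are countably many choices.
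Enumerate them by $j\in\omega$, allowing repetitions. Using the $j$-th choice,
define $s_j$ on $V_i$ by
\[
s_j(v)=\max\bigl\{|\lambda^\mu\cdot v^\mu|:\mu\in M,\ i(\mu)=i\bigr\}.
\]
Let $G_i=E(V_i)$. Then $\prod_iG_i^{n_i}=E(W)$, where $W=\prod_iV_i^{n_i}$.

Suppose that $(n_i)\in\mathcal D$, and let $w\in W$ and $\varepsilon>0$. For
each $\mu\in M$ there is $i(\mu)$ with $n_{i(\mu)}<\mu_{i(\mu)}$. As in the
proof of Theorem \ref{main}, there is $\lambda^\mu\in\Lambda_{\mu_{i(\mu)}}$
such that $|\lambda^\mu\cdot v^\mu|<\varepsilon$ for each of the $n_{i(\mu)}$
entries $v\in V_{i(\mu)}$ of $w$. For the resulting choice,
$s_j(w)<\varepsilon$. Hence $E(W)$ is Fr\'echet-Urysohn by Theorem \ref{dich}
(1).

Suppose that $(n_i)\notin\mathcal D$, and pick $\mu\in M$ with $\mu\leq(n_i)$.
Take $w\in W$ such that, for each $i$, the $\mu$-th components of the entries
of $w$ in $V_i$ include the standard basis of $K^{\mu_i}$. Then $s_j(w)\geq1$
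for all $j$, and Theorem \ref{dich} (2) applies.
\end{proof}

We now transfer the examples to free groups. We need two classical extension
theorems. By Hausdorff's theorem, a compatible metric on a closed subspace of a
metrizable space extends to a compatible metric on the whole space \cite{E}. By
Graev's theorem, a metric $\sigma\leq1$ on a set $X$ extends to a two-sided
invariant metric on the free group on $X$, and likewise on the free abelian
group on $X$ \cite[Chapter 7]{AT}.

\begin{thm}\label{free}
Let $X$ be a non-separable metrizable space, let $n\in\mathbb N$, and let $H$
be $F(X)$ or $A(X)$. Then $H$ has a group topology $\tau$, coarser than the
free topology and inducing the original topology on $X$, such that
$(H,\tau)^n$ is Fr\'echet-Urysohn and $(H,\tau)^{n+1}$ is not countably tight.
\end{thm}

\begin{proof}
We write $H$ multiplicatively, with unit $e$. Since $X$ is metrizable and not
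separable, it has a closed discrete subset $D$ consisting of distinct points
$x_{\alpha,i}$ and $y_{\alpha,i}$, where $\alpha<\omega_1$ and $i\leq n$. Put
\[
\sigma(x_{\alpha,i},y_{\alpha,i})=\frac1{\nu(\alpha)+1},
\]
and let all other distances between distinct points of $D$ be $1$. This metric
induces the discrete topology on $D$. Extend it to a compatible metric on $X$,
truncate it at $1$, and extend the result to an invariant metric $\sigma$ on
$H$. Denote by $Z$ the metrizable topological group $(H,\sigma)$.

Let $G$ be the real locally convex space constructed in Theorem \ref{main}. Let
$e_{\alpha,i}\in G$ take the value $e_i$ at $\alpha$ and $0$ elsewhere. Choose
a discrete family of open sets $O_{\alpha,i}$ in $X$ with
$O_{\alpha,i}\cap D=\{y_{\alpha,i}\}$. Choose continuous functions
$f_{\alpha,i}:X\to[0,1]$ that equal $1$ at $y_{\alpha,i}$ and vanish outside
$O_{\alpha,i}$. Since the family is discrete, the formula
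\[
\pi(t)=\sum_{\alpha,i}f_{\alpha,i}(t)\,e_{\alpha,i}
\]
defines a continuous map $X\to G$. It extends to a continuous homomorphism
$\pi:H\to G$.

Let $\tau$ be the topology induced on $H$ by the injective homomorphism
$h\mapsto(h,\pi(h))$ into $Z\times G$. This homomorphism is continuous on $X$,
so $\tau$ is coarser than the free topology. As $\tau$ is finer than the
topology of $Z$, it induces the original topology on $X$. The group
$(H,\tau)^n$ embeds in $Z^n\times G^n$, and so it is Fr\'echet-Urysohn by
Theorem \ref{main} (2).

Put $w_{\alpha,i}=y_{\alpha,i}x_{\alpha,i}^{-1}$ and
$w_\alpha=(w_{\alpha,0},\ldots,w_{\alpha,n})$. Then
\[
\sigma(w_{\alpha,i},e)=\frac1{\nu(\alpha)+1}\quad\text{and}\quad
\pi(w_{\alpha,i})=e_{\alpha,i}.
\]
Given $m\in\mathbb N$ and a finite set $b\subseteq\omega_1$, choose $\alpha$
above $b$ with $\nu(\alpha)\geq m$. For each $i\leq n$, we then have
$\sigma(w_{\alpha,i},e)<1/m$, while $q_m$ and all $p_\beta$ with $\beta\in b$
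vanish at $\pi(w_{\alpha,i})$. Thus the unit of $(H,\tau)^{n+1}$ is in the
closure of $\{w_\alpha:\alpha<\omega_1\}$. For $\alpha<\beta$, however,
\[
\max_{i\leq n}p_\beta\bigl(\pi(w_{\alpha,i})\bigr)=1.
\]
Hence the unit is not in the closure of any countable subset of this set.
\end{proof}

Non-separability cannot be dropped from Theorem \ref{free} in ZFC.

\begin{cor}
It is consistent with ZFC that, for every metrizable space $X$, the following
are equivalent{\em:}
\begin{enumerate}[leftmargin=*,label={\em (\roman*)},parsep=0pt,topsep=5pt]
\item $X$ is not separable{\em;}
\item $F(X)$ has a coarser Fr\'echet-Urysohn group topology whose square is not
Fr\'echet-Urysohn{\em;}
\item $A(X)$ has a coarser Fr\'echet-Urysohn group topology whose square is not
Fr\'echet-Urysohn.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{free}, (i) implies (ii) and (iii). If $X$ is separable, then
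$F(X)$ and $A(X)$ are separable, and so is every coarser topology on them. In a
model given by Theorem \ref{HR}, a coarser Fr\'echet-Urysohn group topology is
then metrizable, and so is its square.
\end{proof}

The groups of Theorem \ref{main} contain uncountable closed discrete sets, for
instance the set of all functions that take the value $e_0$ at a single
$\alpha$ with $\nu(\alpha)=0$ and vanish elsewhere. Our method therefore leaves
the following open.

\begin{ques}
Is there, in ZFC, a Lindel\"of or a precompact Fr\'echet-Urysohn group whose
square is not Fr\'echet-Urysohn?
\end{ques}

\end{document}
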